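\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Smoothing seminormal elephants]
{Smoothing seminormal elephants of terminal Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alt{\i}nok, Brown and Reid conjectured that a terminal Fano threefold with
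an anticanonical divisor deforms to an orbifold containing an anticanonical
K3 surface with Du Val singularities. Sano proved this for normal divisors.
We prove it whenever some anticanonical divisor is seminormal at the
non-Gorenstein points. In particular, the conjecture holds for all terminal
Fano threefolds that have a $1$-complement or a $\Q$-Gorenstein toric
degeneration.
\end{abstract}

\maketitle

\section{Introduction}

The classification of smooth Fano threefolds rests on Shokurov's theorem
that a general anticanonical divisor is a K3 surface \cite{Sho}. Reid
extended this to Gorenstein canonical threefolds, allowing Du Val
singularities on the surface \cite{Rei83}.

For the non-Gorenstein threefolds produced by the minimal model program the
statement is false. The anticanonical system can be empty, and it can
consist of a single non-normal surface; see \cite[4.8.3]{ABR} and
\cite[Sec.~4]{Sa3}. One remedy, due to Alexeev, is to change the threefold
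birationally \cite{Ale}. Another, proposed by Alt{\i}nok, Brown and Reid, is
to deform it. This is known to work for surfaces with isolated
singularities. Here we treat surfaces with double curves.

\subsection{General setup}
We work over $\C$. A {\it $\Q$-Fano threefold} is a projective threefold $X$
with terminal singularities and $-K_X$ ample. We assume neither
$\Q$-factoriality nor Picard rank one. An {\it elephant} is a member
$D\in|-K_X|$. It is a {\it $1$-complement} if $(X,D)$ is log canonical (lc).

A {\it $\Q$-smoothing} of $X$ is a deformation over a disc such that $X_t$
has only quotient singularities for $t\neq0$. We call a pair $(X,D)$
{\it good} if at every point of $D$ it is analytically isomorphic to
$$
\bigl(\C^3,\ (x=0)\bigr)\big/\tfrac1r(1,b,-b),\qquad r\geq1,\quad \gcd(b,r)=1,
$$
and $X\setminus D$ is smooth. Then $D$ is a K3 surface with
$A_{r-1}$-singularities. A {\it simultaneous $\Q$-smoothing} of $(X,D)$ is a
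deformation over a disc such that $(X_t,D_t)$ is good for $t\neq 0$.

\subsection{The conjecture and its known cases}
The following is \cite[4.8.3]{ABR}, as formulated in \cite[Conj.~1.1]{Sa3}.

\begin{conjecture}\label{conj}
Let $X$ be a $\Q$-Fano threefold. Then
\begin{enumerate}
\item[(i)] $X$ has a $\Q$-smoothing, and
\item[(ii)] $(X,D)$ has a simultaneous $\Q$-smoothing for every elephant $D$.
\end{enumerate}
\end{conjecture}

Part (i) was proved by Namikawa in the Gorenstein case \cite{Nam}, and in
further cases by Minagawa \cite{Min} and Takagi \cite{Tak}. The strongest
results are due to Sano. We will use all three of the following statements.

\begin{theorem}[Sano]\label{th-sano}
Let $X$ be a $\Q$-Fano threefold.
\begin{enumerate}
\item The deformations of $X$ are unobstructed \cite[Thm.~1.7]{Sa1}.
\item $X$ has a deformation whose general fibre has only quotient
singularities and $A_{1,2}/4$-singularities, i.e.\
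$(xu+y^2+z^3=0)/\frac14(1,1,3,2)$ in coordinates $x,u,y,z$
\cite[Thm.~1.1]{Sa2}.
\item If $D$ is an elephant with isolated singularities, then $(X,D)$ has a
simultaneous $\Q$-smoothing \cite[Thm.~1.3]{Sa3}.
\end{enumerate}
\end{theorem}

By \cite[Prop.~1.1]{Tak}, an elephant as in (3) exists as soon as some
elephant is normal at the non-Gorenstein points. For a reduced non-normal
$D$, \cite[Thm.~1.4]{Sa3} reduces (ii) to the existence of a simultaneous
$\Q$-smoothing of a neighbourhood of the singular curve, and leaves this
existence open.

\subsection{The case of seminormal elephants}
An elephant is seminormal if and only if it is reduced and has two
transversal smooth sheets at the general point of each singular curve.
Nothing is required at the finitely many remaining points, so $(X,D)$ need
not be lc. Our main result is proved in (\ref{proofMain}).

\begin{theorem}\label{th-main}
Let $X$ be a $\Q$-Fano threefold. Assume that some elephant is seminormal at
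the non-Gorenstein points of $X$. Then $(X,D)$ has a simultaneous
$\Q$-smoothing for every elephant $D$. Thus both parts of
Conjecture~\ref{conj} hold for $X$. The same is true for all members of any
connected family of $\Q$-Fano threefolds containing $X$.
\end{theorem}

This is not the whole conjecture. Part (ii) remains open for those families,
if there are any, in which every elephant of every member fails to be
seminormal at some non-Gorenstein point. We also say nothing about (i) when
$|-K_X|=\emptyset$.

\subsection{Using the double curve}
The difficulty is that the sheaf of smoothing parameters along a double
curve may have no global sections. We locate a single point of the curve at
which a smoothing can nevertheless begin.

\begin{theorem}\label{th-curve}
Let $X$ be a $\Q$-Fano threefold with only quotient and
$A_{1,2}/4$-singularities. Assume that the general elephant is seminormal,
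with double curve $Z\neq\emptyset$. Then there is a quotient singularity
$p\in Z$ of $X$, of type $\frac1r(1,b,-b)$ in suitable coordinates $x,y,z$,
such that the preimage of $Z$ in $\C^3$ is the $y$-axis.
\end{theorem}

This is proved in Sections \ref{secCurve} and \ref{secBranches} by comparing
degrees on $Z$ with local vanishing orders. At $p$, the Du Val elephant
$(x=0)$ contains $Z$. So adding $\eps x$ to the equation of $D$ is locally
trivial on the punctured neighbourhood of $p$. Section \ref{secDef} shows
that, up to terms of higher order, it comes from a global deformation.

\subsection{Implications for the classification}
A {\it toric degeneration} of $X$ is a flat projective family
$\mathcal X\to T$ over a smooth connected curve, with $K_{\mathcal X}$
$\Q$-Cartier, such that one fibre is a toric Fano variety and the others are
$\Q$-Fano threefolds, among them $X$. Threefolds with such degenerations are
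the target of the classification by mirror symmetry \cite{CHK}.

\begin{corollary}\label{cor-TG}
Assume that the $\Q$-Fano threefold $X$ has a $1$-complement or a toric
degeneration. Then Conjecture~\ref{conj} holds for $X$, and a general
deformation of $X$ contains an anticanonical K3 surface with Du Val
singularities. The indices $r_i$ in the Reid basket of $X$ satisfy
$\sum(r_i-1)\leq19$.
\end{corollary}

The proof is given in (\ref{proofCor}).

\section{Choosing a general pair}

Throughout, $X$ is a $\Q$-Fano threefold and $L:=\cO_X(-K_X)$. We refer to
\cite{KM} for vanishing theorems and singularities of pairs, and to
\cite{Rei87} for terminal singularities.

\subsection{The parameter space}\label{param}
The sheaves $\cO_X(jK_X)$ are Cohen--Macaulay \cite[5.25]{KM} and invertible
outside a finite set. Hence the reflexive powers of the relative dualizing
sheaf are flat and commute with base change in every deformation of $X$
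\cite[Thm.~12]{Kol}. Small deformations of $X$ are again $\Q$-Fano
threefolds. By a {\it first-order deformation of $(X,D)$} we mean a
deformation $X_\eps$ over $\C[\eps]/(\eps^2)$ together with a lifting of the
equation of $D$ to a section of $\omega^{[-1]}_{X_\eps}$.

Fix $N$ with $-NK_X$ very ample. Consider the open part of the Hilbert scheme
that parametrizes $\Q$-Fano threefolds embedded by $|-NK|$, and let $\cH$ be
its connected component through $X$. The sheaves $\cO(-jK)$, $j\geq0$, have
no higher cohomology. So the family over $\cH$ is versal at every point, and
$\cH$ is smooth by Theorem~\ref{th-sano}(1). For the same reason, the
elephants of the fibres form a projective bundle $\cP\to\cH$.

Thus $\cP$ is smooth and irreducible, and every first-order deformation of a
pair in $\cP$ comes from a tangent vector of $\cP$. The good pairs form a
Zariski open subset. If it is non-empty, then a general arc through any
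point of $\cP$ is a simultaneous $\Q$-smoothing. By
Theorem~\ref{th-sano}(3), it is therefore enough to find one pair in $\cP$
whose elephant has isolated singularities.

\subsection{Multiplier subsheaves of $L$}
For a divisorial valuation $v$, let $A(v)$ be its log discrepancy with
respect to $X$. For a local section $f$ of $L$, let $v(f)$ be the value of
$v$ on the $\Q$-Cartier divisor $(f=0)$. Given an effective $\Q$-Cartier
$\Q$-divisor $\Delta$ and a log resolution $\pi:W\to X$, put
$$
\cJ(\Delta):=\pi_*\cO_W\bigl(K_W+\lceil-\pi^*(2K_X+\Delta)\rceil\bigr)
\subseteq L.
$$
Its sections are those $f$ with $A(v)+v(f)>v(\Delta)$ for all prime divisors
$v$ on $W$. It equals $L$ where $(X,\Delta)$ is klt, and it is the multiplier
ideal times $L$ where $K_X$ is Cartier. If $-2K_X-\Delta$ is ample, then
Kawamata--Viehweg vanishing shows that
\begin{equation}\label{eq-nadel}
H^0(X,L)\longrightarrow H^0\bigl(X,L/\cJ(\Delta)\bigr)
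\quad\text{is surjective.}
\end{equation}

\subsection{Seminormality}\label{semi}
Elephants are Cohen--Macaulay \cite[5.25]{KM}, so their seminormality is
tested in codimension one. Call a point {\it bad} if $X$ is singular there,
or if $D$ is singular there with Hessian of rank $\leq1$. Then $D$ is
seminormal at $q$ if and only if no curve of bad points passes through $q$.
Equivalently, $(X,D)$ is lc in a punctured neighbourhood of $q$. In a family
the bad points form a closed set. By semicontinuity of fibre dimension,
seminormality is an open condition.

The next lemma is the analogue of \cite[Prop.~1.1]{Tak}, and its proof is the
standard one.

\begin{lemma}\label{lem-semi}
If some elephant is seminormal at the non-Gorenstein points, then the general
elephant is seminormal.
\end{lemma}

\begin{proof}
A general $D$ is seminormal at the non-Gorenstein points. Let $X'$ be the
Gorenstein locus. The non-lc locus of $(X',D)$ is then closed in $X$, and by
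Bertini's theorem it lies in the base locus of $|-K_X|$. Assume that it is
not empty. Let $c<1$ be the lc threshold of $D$ on $X'$, and let $S$ be a
minimal lc centre of $(X',cD)$.

Tie-breaking gives $\Delta\sim_\Q-c'K_X$ with $c'<1$ such that, near $S$, the
pair $(X,\Delta)$ is lc with $S$ as its only lc centre. By \eqref{eq-nadel},
$H^0(X,L)\to H^0(S,L|_S)$ is onto. By subadjunction \cite{Kaw98} there is a
klt pair $(S,\Delta_S)$ with $L|_S-K_S-\Delta_S$ ample. Since $L|_S$ is an
ample line bundle and $\dim S\leq 2$, we get $H^0(S,L|_S)\neq0$ from
\cite[Thm.~3.1]{Kaw00}. But $S$ lies in the base locus, a contradiction.
\end{proof}

\subsection{Two local models}\label{models}
Let $V\to V/\mu_r$ be the index one cover of a germ $p\in X$, and let $\m$ be
the maximal ideal of $\cO_V$. We identify the characters of $\mu_r$ with
$\Z/r$ in such a way that a generator of $\omega_V$ has weight $1$. Then
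$L_p$ is the module of functions of weight $1$ on $V$. The singularities in
Theorem~\ref{th-sano}(2) are the following.
\begin{enumerate}
\item[(I)] $V=\C^3$, $r\geq2$, and $x,y,z$ have weights $1,b,-b$ with
$\gcd(b,r)=1$.
\item[(II)] $V=(xu+y^2+z^3=0)$, $r=4$, and $x,u,y,z$ have weights $1,1,3,2$.
\end{enumerate}
No coordinate has weight $0$. We write $s$ for the equation of the preimage
$D_V$ of $D$; it has weight $1$. At a point of type I we call $D$
{\it linear} if $s\notin\m^2$.

Type I is rigid \cite{Sch}. So a first-order deformation of $(X,D)$ is given
there by an equation $s+\eps g$ with $g$ of weight $1$. Other trivializations
change $g$ by $\xi(s)+hs$, with $\xi$ an invariant vector field and $h$ an
invariant function. Invariant vector fields vanish at the origin. Hence $g$
is well defined modulo $\m^2$ if $D$ is not linear.

Type II has the miniversal deformation $xu+y^2+z^3+tz$. For $t\neq0$ its
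fibres have only quotient singularities.

\subsection{Minimizing the singularities}

\begin{lemma}\label{lem-general}
Under the assumption of Theorem~\ref{th-main}, $\cP$ contains a pair $(X,D)$
with the following properties.
\begin{enumerate}
\item $X$ has only singularities of types {\rm I} and {\rm II}.
\item $D$ is seminormal, and it is a general member of $|-K_X|$.
\item At every point of type {\rm I} where $D$ is not linear, every
first-order deformation of $(X,D)$ has $g\in\m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs satisfying (1) with $D$ seminormal form a subset of $\cP$ that is
open in the classical topology. It is non-empty by Lemma~\ref{lem-semi} and
Theorem~\ref{th-sano}(2). On this set, first minimize the number of points of
type II. This number cannot increase nearby, so we obtain an open subset.
Over it the singularities of the threefolds deform trivially.

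Now minimize the number of points of type I at which the elephant is not
linear. We again obtain an open subset. In it we can move $D$ within $|-K_X|$
to achieve (2). Along every arc in this subset, a non-linear point stays
non-linear. Since $\cP$ is smooth, every tangent vector is tangent to such an
arc. This gives (3).
\end{proof}

\subsection{Bounding multiplicities}

\begin{lemma}\label{lem-mult}
Assume that the general elephant $D$ is seminormal. Then
$$
v(D)<A(v)+v(f)
$$
for every divisorial valuation $v$ centred at a closed point $p$ and every
$f\in L_p$.
\end{lemma}

\begin{proof}
Choose a resolution $W_0\to X$ on which the pull-back of $|-K_X|$ is a fixed
$\Q$-divisor plus a free system. The moving part $M$ of the pull-back of $D$
is smooth, possibly empty. If $f$ is a global section of $L$, and the
divisorial valuation $v'$ is not a component of $M$, then
\begin{equation}\label{eq-bertini}
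v'(D)-v'(f)\leq v'(M)<A_{W_0}(v')\leq A(v').
\end{equation}

Let $H$ be a general very ample divisor through $p$, and put
$\Delta=(1-\alpha)D+\beta H$ for rational $0<\alpha,\beta<1$. Fix a log
resolution of $(X,D+H)$ on which $v$ appears. By \eqref{eq-bertini} we can
choose $\beta$ so small that, for all $\alpha$, every global section of $L$
lies in $\cJ(\Delta)$ and $-2K_X-\Delta$ is ample.

The pair $(X,\Delta)$ is klt outside a finite set, so $L/\cJ(\Delta)$ has
finite length. Now \eqref{eq-nadel} forces $\cJ(\Delta)=L$. Letting
$\alpha\to0$ gives $A(v)+v(f)\geq v(D)+\beta v(H)>v(D)$ for all $f\in L_p$.
\end{proof}

The cover $V\to V/\mu_r$ is \'etale outside the origin, so the same
inequality holds for divisorial valuations on $V$. We apply it with $f=x$.
For type I we take the ordinary blow-up, where $A=3$. For type II we take
the valuation $v_0$ with values $3,3,3,2$ on $x,u,y,z$, where $A=11-6=5$.
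We obtain
\begin{equation}\label{eq-mult}
\operatorname{mult}_0(s)\leq3\ \text{ for type I},\qquad
v_0(s)\leq7\ \text{ for type II}.
\end{equation}

\section{The anticanonical sheaf on the double curve}\label{secCurve}

In this section and the next, $X$ and $Z$ are as in Theorem~\ref{th-curve},
and $D$ is a general elephant. We determine exactly which sections along $Z$
are restrictions of local sections of $L$.

\subsection{Branches and orders}\label{orders}
A {\it branch} is a point $P$ of the normalization $\bar Z$. We call it
{\it special} if its image $p$ is a singular point of $X$. Let $V$ be the
index one cover of the analytic germ at $p$, with $r=1$ if $P$ is not
special, and let $Z_V\subset V$ be the preimage of $Z$.

Let $R_P$ be the local ring of the union of those components of $Z_V$ that
lie over the branch $P$, and let $\bar R_P$ be its normalization. Since
$\mu_r$ acts freely outside the origin, each weight space of $\bar R_P$ is
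free of rank one over $\cO_{\bar Z,P}$. For a semi-invariant fraction $f$ of
$\bar R_P$ we put
$$
o_P(f):=\tfrac1r\operatorname{ord}_P(f^r)\in\tfrac1r\Z\cup\{\infty\}.
$$
The orders of the non-zero fractions of a given weight form a coset of $\Z$.
If two of them have the same order, then some non-trivial linear combination
has order larger by at least $1$.

\subsection{Extending functions from a branch}
Let $\nu:\bar D\to D$ be the normalization and $\Theta\subset\bar D$ the
conductor, which is reduced. By adjunction, $\omega_D$ has a global generator
$\Omega$. Its pull-back generates $\omega_{\bar D}(\Theta)$. The residue
$\theta$ of $\Omega$ is a rational $1$-form on the normalization of $\Theta$.
This curve is a double cover of $\bar Z$, and the covering involution sends
$\theta$ to $-\theta$. So $\theta^2$ is a rational quadratic differential on
$\bar Z$. Define
$$
\delta_P:=-\tfrac12\operatorname{ord}_P(\theta^2)\in\tfrac12\Z.
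$$
For a component $C\subseteq Z$ with normalization $\bar C$ we have
\begin{equation}\label{eq-delta}
\sum_{P\in\bar C}\delta_P=2-2g(\bar C).
\end{equation}

\begin{lemma}\label{lem-ext}
Let $f$ be a semi-invariant fraction of $\bar R_P$ with $o_P(f)>\delta_P-1$.
Then there is a function on $V$ of the same weight which restricts to $f$
over $P$ and to $0$ over all other branches at $p$.
\end{lemma}

\begin{proof}
Let $\bar D_V$ be the normalization of $D_V$, with conductor $\Theta_V$. The
pull-back of $\Omega$ generates $\omega_{\bar D_V}(\Theta_V)$. As $\bar D_V$
is Cohen--Macaulay, the residue map onto $\omega_{\Theta_V}$ is surjective.
Hence $\theta$ generates $\omega_{\Theta_V}$.

Extend $f$ by zero over the other branches. Let $t$ be a parameter at a point
of the normalization of $\Theta_V$ with ramification index $k$ over $P$. Up
to a unit,
$$
f\theta=t^{\,k(o_P(f)+1-\delta_P)}\,dt/t,
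$$
which is holomorphic. So $f\theta$ is a section of $\omega_{\Theta_V}$, and
$f$ is the restriction of a function $F$ on $\bar D_V$. Over a general point
of $Z_V$, the function $F$ takes the same value on both sheets. Thus it is
regular on $D_V$ in codimension one, hence everywhere. Extend it to $V$ and
take the component of the required weight.
\end{proof}

\begin{lemma}\label{lem-delta}
We have $\delta_P\geq0$ for every branch, and $\delta_P\geq1$ for every
special branch.
\end{lemma}

\begin{proof}
A fraction of order $-1$ does not extend to $V$. This gives the first claim.

Let $P$ be special with $\delta_P\leq\frac12$. By Lemma~\ref{lem-ext}, the
local ring $\cO_{Z_V}$ contains all of $\bar R_P$, extended by zero. So $Z_V$
is a smooth curve. It has a semi-invariant parameter $t$, of order $1/r$.
Since $t^{-1}$ does not extend, $-1/r\leq\delta_P-1$, and hence $r=2$.

Now $p$ has type I, and we may take $Z_V$ to be the $x$-axis. Modulo
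$(y,z)^3$ we have $s=a_0y^2+a_1yz+a_2z^2$, where the $a_i$ are odd functions
of $x$. Then $\theta^2$ is a unit times $dx^2/(a_1^2-4a_0a_2)$. It has a pole
of order $\geq2$ on $Z_V$, so $\delta_P\geq1$, a contradiction.
\end{proof}

\subsection{Comparing degrees}
For a branch $P$ over $p$, put
$$
w_P:=\min\{o_P(f)\mid f\in L_p\}.
$$
This vanishes unless $P$ is special. Similar local invariants, for $\omega_X$
in place of $L$, are basic in \cite{Mor}.

\begin{proposition}\label{prop-degree}
We have $w_P\leq\delta_P$ for all $P$. Every component $C\subseteq Z$ is
rational and satisfies
$$
\sum_{P\in\bar C}\delta_P=2,\qquad
\sum_{P\in\bar C}w_P=1+(-K_X\cdot C).
$$
\end{proposition}

\begin{proof}
Let $L(-Z)\subset L$ consist of the sections vanishing along $Z$, and put
$\cG:=L/L(-Z)$. The equation of $D$ gives an exact sequence
$$
0\to\cO_X\to L(-Z)\to\nu_*\cO_{\bar D}(K_{\bar D}-\nu^*K_X)\to0.
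$$
Indeed, on the smooth locus of $X$ this says that the conductor ideal is
$\nu_*\omega_{\bar D}$. At the other points the cokernel is a direct summand
of the ideal of $Z_V$ in $D_V$, so it has depth $2$.

The divisor $-\nu^*K_X$ is integral and ample. By the vanishing theorem for
normal surfaces \cite[Thm.~5.1]{Sak}, the last term has no $H^1$. Hence
$H^1(X,L(-Z))=0$, and $H^0(L)\to H^0(\cG)$ is onto. This map is also zero,
because $Z$ lies in the base locus by Bertini's theorem. Therefore
$H^0(\cG)=0$ and $\chi(\cG)\leq0$.

Let $\cN$ be the line bundle on $\bar Z$ whose local sections are the
rational sections of $L|_Z$ with $o_P>\delta_P-1$ for all $P$. A local
generator has order $w'_P\in(\delta_P-1,\delta_P]$. The orders of a rational
section of $L|_C$ add up to $-K_X\cdot C$. With $g=g(\bar C)$ and
\eqref{eq-delta} we get
$$
\chi(\cN|_{\bar C})=(-K_X\cdot C)-\sum_{P\in\bar C} w'_P+1-g
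\ \geq\ (-K_X\cdot C)+g-1\ >\ -1.
$$
So $\chi(\cN|_{\bar C})\geq0$ for every $C$. By Lemma~\ref{lem-ext}, the
push-forward of $\cN$ is a subsheaf of $\cG$ of finite colength. Since
$\chi(\cG)\leq0$, the two sheaves agree and all $\chi(\cN|_{\bar C})$ vanish.
The first fact gives $w_P=w'_P$. The second gives $g=0$ and the formula for
$\sum w_P$.
\end{proof}

\section{Branches through non-Gorenstein points}\label{secBranches}

We first show that one branch cannot account for the whole sum in
Proposition~\ref{prop-degree}. An averaging argument then finds the point
required in Theorem~\ref{th-curve}.

\subsection{Bounding the orders}

\begin{proposition}\label{prop-w}
Every branch satisfies $w_P\leq1$.
\end{proposition}

Assume that $w_P>1$, and write $R=R_P$ and $o=o_P$. Since $\delta_P\leq2$,
Lemma~\ref{lem-ext} puts us in the following situation:
\begin{enumerate}
\item[$(*)$] All elements of weight $1$ in $R$ have order $>1$, and $R$
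contains every semi-invariant of $\bar R_P$ of order $>1$.
\end{enumerate}
In particular, $R$ contains an invariant of order $2$. So some non-constant
invariant monomial has order $\leq2$. Such a monomial has degree $\geq2$,
hence some coordinate has order $\leq1$. We derive a contradiction for each
of the two types.

\subsubsection{Type I}
After exchanging $y$ and $z$ we have $o(y)\leq o(z)$ and $o(y)\leq1<o(x)$.
Choose $0<n<r$ such that $y^n$ has weight $1$, and put $e:=r\cdot o(y)$.
From $o(y^n)>1$ we get $n\geq2$ and $e\geq2$. The algebra
$$
\Lambda:=R/yR
$$
is generated by $x$ and $z$, and $\dim\Lambda=\dim\bar R_P/y\bar R_P=e$. By
$(*)$, every semi-invariant of order $>1+o(y)$ vanishes in $\Lambda$. Thus
$xz=0$ in $\Lambda$, and the weight space $\Lambda_1$ has square zero and
dimension $\leq1$.

Let $f\in R$ have weight $1$. If $o(f)\geq o(y^n)$, then $o(f-cy^n)>2$ for
some constant $c$, so $f$ vanishes in $\Lambda$. Therefore
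\begin{equation}\label{eq-apery}
f\neq0\text{ in }\Lambda\quad\Longrightarrow\quad
1<o(f)\leq\frac{ne}{r}-1\quad\Longrightarrow\quad e\geq3.
\end{equation}
Since $e\geq2$, it follows that the subalgebra $\C\oplus\Lambda_1$ is not all
of $\Lambda$. Consequently $z\notin\m^2\Lambda$, and $z$ does not have weight
$1$. Together with $n\geq 2$ this shows $b\not\equiv\pm1$, so $r\geq5$.

The only monomials of degree $2$ or $3$ that can now have weight $1$ are
$y^2$, $z^2$, $y^3$, $z^3$ and $xyz$. Moreover, $y^k$ and $z^k$ cannot both
have weight $1$. By \eqref{eq-mult}, the lowest homogeneous part of $s$ is,
up to a scalar, one of
$$
xyz+cy^3,\quad xyz+cz^3,\quad y^2,\quad y^3,\quad z^2,\quad z^3
\qquad(c\in\C).
$$
In the first two cases the tangent cone is the cone over a cubic with only
nodes. Then $(V,D_V)$ is lc, and by adjunction $\theta$ has at most simple
poles over $p$. This contradicts $\delta_P\geq w_P>1$.

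In the other cases we use that the partial derivatives of $s$ vanish in $R$.
For $y^k$ we have $\partial_ys\equiv ky^{k-1}$ modulo $\m^k$. This is not zero
in $R$, since $y$ has the smallest order among the coordinates. For $z^2$,
the relation $\partial_zs=0$ gives $z\in\m^2\Lambda$, which was excluded.

There remains $z^3$. Here $z^2\in\m^3\Lambda$, so $\m^2\Lambda=0$ and
$e\leq3$. Suppose first that $x=0$ in $\Lambda$. Then our curve lies on a
smooth surface $(x'=0)$ with $x'\equiv x$ modulo $\m^2$. Its equation $h$ on
this surface has multiplicity $\geq2$; otherwise $R$ would be regular with
parameter $y$, and $e=1$. Since $s$ is singular along this complete
intersection, $s\in(x',h)^2$. So $s$ has multiplicity $\geq4$ on $(x'=0)$,
which is false.

Hence $x\neq0$ in $\Lambda$, and $e=3$ by \eqref{eq-apery}. As $z^3$ has
weight $1$, we have $n=r-3$. Now \eqref{eq-apery} and
$o(x)-o(y^n)\in\Z$ give $r\geq10$ and $o(x)=2-9/r$. Since $z\neq0$ in
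$\Lambda$, the integer $o(yz)$ is at most $1+6/r$, so it equals $1$. Thus
$$
o(x)=2-\frac9r,\qquad o(y)=\frac3r,\qquad o(z)=1-\frac3r.
$$
Consider the monomials with the weight of $z^2$ and order $\leq o(z^2)=2-6/r$.
If such a monomial involves $x$, it has degree $\leq2$. Otherwise it is
$y^jz^k$ with $k\leq2$ and $j\equiv k-2$ modulo $r$, and the bound on the
order leaves only $z^2$. Since $\partial_zs\equiv3z^2$ modulo $\m^3$, we find
$\partial_zs\neq0$ in $R$, a contradiction.

\subsubsection{Type II}
Here $o(x),o(u)>1$, and $z^2$ is invariant, so $2o(z)$ is an integer or
infinite. Suppose that $o(y)>1$. The equation of $V$ gives $o(z)>\frac23$.
Some coordinate has order $\leq1$, so $o(z)=1$. By $(*)$, $R$ then contains
an element of weight $2$ and order $2$. This is impossible, because every
monomial of weight $2$ other than $z$ has order $>2$.

So $o(y)\leq1$. The equation gives $2o(y)=3o(z)$, hence $o(z)=\frac12$ and
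$o(y)=\frac34$. Thus $z^2$ is a parameter of $\bar Z$ at $P$, and the
invariant fractions $x/yz$ and $u/yz$ are regular at $P$. So there are power
series $\varphi,\psi$ such that
$$
x':=x-yz\,\varphi(z^2)\quad\text{and}\quad u':=u-yz\,\psi(z^2)
$$
vanish in $R$. They cut out in $V$ the reduced and irreducible curve
$y^2(1+z^2\varphi\psi)+z^3=0$, which is therefore our curve. As $s$ is
singular along this complete intersection, $s\in(x',u')^2$. Comparing weights
gives $s\in\m\cdot(x',u')^2$. Then $v_0(s)\geq8$, contradicting
\eqref{eq-mult}. This proves Proposition~\ref{prop-w}. \qed

\subsection{Proof of Theorem \ref{th-curve}}
By Propositions \ref{prop-degree} and \ref{prop-w}, each component of $Z$ has
at least two special branches. By Lemma~\ref{lem-delta} it has exactly two,
and both have $\delta_P=1$. Summing over the components gives
$$
\sum_{P\text{ special}}\bigl(w_P-\tfrac12\bigr)=-K_X\cdot Z>0.
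$$
So there is a singular point $p\in X$ with
\begin{equation}\label{eq-excess}
\sum_{P\mapsto p}\bigl(w_P-\tfrac12\bigr)>0.
\end{equation}

By Lemma~\ref{lem-ext}, $\cO_{Z_V}$ contains all functions on the
normalization of $Z_V$ that vanish over the origin. Thus the components of
$Z_V$ are smooth, and $\m/\m^2$ surjects onto the direct sum of their
cotangent lines.

Let $\mu_m$ be the stabilizer of a component over $P$. The cotangent lines of
the $r/m$ components over $P$ span an induced representation of $\mu_r$. Its
weights form a coset $I_P$ of $m\Z/r\Z$, and they are realized by functions
of order $1/m$. Counted with multiplicity, the disjoint union of the $I_P$ is
contained in the list of weights of the coordinates. In particular
$0\notin I_P$, so $m\geq2$. If $1\in I_P$, then $w_P=1/m\leq\frac12$.

Assume that $p$ has type II. If $m=2$, then $I_P=\{1,3\}$. If $m=4$, then
$I_P$ is $\{1\}$ or $\{3\}$, because $\mu_4$ acts freely outside the origin.
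In the last case $o_P(y^2)=\frac12$, while $xu$ and $z^3$ have order
$\geq\frac32$. This violates the equation of $V$. So $1\in I_P$ for all $P$,
contradicting \eqref{eq-excess}.

Hence $p$ has type I. Choose $P$ with $w_P>\frac12$, so that $1\notin I_P$.
If $I_P$ had two elements, it would be $\{b,-b\}$. Then $r=2m$ and $m\mid2b$,
so $m=2$ and $I_P=\{1,3\}$, which is false. Thus $m=r$, and we may assume
that $I_P=\{b\}$. The curve over $P$ is smooth with parameter $y$, and
$$
w_P=n/r,\qquad\text{where } nb\equiv1 \bmod r \text{ and } r/2<n<r.
$$

Let $P'$ be another branch at $p$. If $I_{P'}$ had two elements, they would
be $1$ and $-b$. Then $r=2m'$ and $b\equiv m'-1$ with $m'$ even. This gives
$b^2\equiv1$ and $n=m'-1<r/2$, which is false. So $I_{P'}$ is $\{1\}$ or
$\{-b\}$, and $w_{P'}$ is $1/r$ or $1-n/r$. In both cases
$w_{P'}\leq1-w_P<\frac12$. The existence of any such $P'$ therefore
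contradicts \eqref{eq-excess}.

So $Z_V$ is a smooth curve with parameter $y$. Subtracting semi-invariant
power series in $y$ from $x$ and $z$ turns it into the $y$-axis. \qed

\section{First-order deformations}\label{secDef}

In (\ref{punct})--(\ref{global}), $X$ has only singularities of types I and
II, and $D$ is a seminormal elephant with double curve $Z$. We fix a point
$p$ of type I at which $D$ is not linear. The passage from local to global
deformations by local cohomology is due to Namikawa and Steenbrink
\cite{NS}. For isolated singularities of $D$, the counterpart of
Lemma~\ref{lem-log} is a key step of \cite{Sa3}, where the same weighted
blow-up is used.

\subsection{Removing finitely many points}\label{punct}
Let $\Sigma\subset D$ be a finite set such that $X^\circ:=X\setminus\Sigma$
is smooth and $D$ has at most double normal crossings on $X^\circ$.
Contraction with a $3$-form with divisor $-D$ identifies
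$$
\cS:=T_{X^\circ}(-\log D)\cong\Omega^2_{X^\circ}(\log D).
$$
A class in $H^1(X^\circ,\cS)$ gives a locally trivial deformation of the pair
over $X^\circ$. Since $\cO_X$ has depth $3$ along $\Sigma$, the deformation of
$X^\circ$ extends to $X$, and $H^1(X^\circ,\cO)=H^1(X,\cO)=0$. The latter
implies that the deformed divisor is anticanonical. So we obtain a
first-order deformation of $(X,D)$.

Choose a small affine neighbourhood $U$ of $p$ with $U\cap\Sigma=\{p\}$. Now
$V\to U$ denotes its index one cover, with semi-invariant \'etale coordinates
$(x_1,x_2,x_3)=(x,y,z)$. We write $U^\circ$ and $V^\circ$ for the punctured
spaces and $I$ for the ideal of $Z_V$. On $V^\circ$ there is an exact sequence
$$
0\to\cS\to T\oplus\cO\to I\to0,\qquad
\xi\mapsto\bigl(\xi,\xi(s)/s\bigr),\quad(\xi,h)\mapsto\xi(s)-hs.
$$
Since $H^1(V^\circ,\cO)=0$, it identifies $H^1(U^\circ,\cS)$ with the weight
$1$ part of $I/(s,\partial_xs,\partial_ys,\partial_zs)$. With a suitable
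choice of sign, the class of $g$ is the deformation $s+\eps g$.

\subsection{Classes that extend to a resolution}
Let $\pi:W\to X$ be a projective log resolution of $(X,D)$ which is the
blow-up of $Z$ over $X^\circ$. Put
$$
B:=\pi^{-1}(D)_{\rm red},\qquad \cF:=\Omega^2_W(\log B).
$$
Over $X^\circ$ we have $\cF=\pi^*\cS$. So $\cS$ has the same cohomology on an
open subset of $X^\circ$ as $\cF$ has on its preimage.

\begin{lemma}\label{lem-log}
Let $g\in I$ have weight $1$. If its class in $H^1(U^\circ,\cS)$ is the
restriction of a class in $H^1(\pi^{-1}U,\cF)$, then $g\in\m^2$.
\end{lemma}

\begin{proof}
Take $0<b<r$. Let $v$ be the monomial valuation on $V$ with values
$(a_1,a_2,a_3)=(1,b,r-b)$, and let $V_1\to V$ be the weighted blow-up that
extracts it. Its log discrepancy is $r+1$. A function of weight $1$ has value
$\equiv1$ modulo $r$, and it lies in $\m^2$ if and only if its value is
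$\geq r+1$. In particular,
$$
k:=v(s)-(r+1)\geq0.
$$

Choose a projective log resolution $\rho:Y\to V$ of $(V,D_V)$ which maps to
both $W$ and $V_1$, and which is the blow-up of $Z_V$ over $V^\circ$. Put
$B_Y:=\rho^{-1}(D_V)_{\rm red}$. Logarithmic forms pull back, so our class
extends to a class $\eta$ in $H^1$ of
$$
\Omega^2_Y(\log B_Y)\cong T_Y(-\log B_Y)(M),\qquad
M:=K_{Y/V}+B_Y-\rho^*D_V.
$$
The divisor $M$ vanishes over $V^\circ$ and has coefficient $-k$ along $v$.

Let $E$ be the pull-back to $Y$ of the exceptional divisor of $V_1$. It is a
$\Q$-divisor supported on $B_Y$, and $-E$ is $\rho$-nef. The function $x_i$
lies in the ideal $\cO_Y(-\lceil a_iE\rceil)$, and logarithmic vector fields
preserve this ideal. Hence $\xi\mapsto(\xi,\xi(s)/s)$ maps
$T_Y(-\log B_Y)(M)$ into
$$
\mathcal E:=\bigoplus_{i=1}^3\cO_Y\bigl(M-\lceil a_iE\rceil\bigr)\,
\partial_{x_i}\ \oplus\ \cO_Y(M).
$$
For $a\geq0$ and small rational $\alpha>0$ we have
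$$
M-\lceil aE\rceil=K_{Y/V}+\bigl\lceil-(1-\alpha)\rho^*D_V-aE\bigr\rceil.
$$
So $H^1(Y,\mathcal E)=0$ by relative Kawamata--Viehweg vanishing.

A \v Cech cocycle for $\eta$ is therefore the coboundary of a cochain
$(\xi_j,h_j)$ with values in $\mathcal E$. The expressions $\xi_j(s)-h_js$
glue to one rational function $g'$. It is regular over $V^\circ$, hence on
$V$, and it represents the same class as $g$. We have
$v(\xi_j(x_i))\geq a_i+k$ and $v(h_j)\geq k$ on a chart meeting the divisor
of $v$. Hence
$$
v(g')\geq v(s)+k\geq r+1.
$$
The weight $1$ component of $g'$ thus lies in $\m^2$. It still represents the
class of $g$, so $g\in\m^2$ by (\ref{models}).
\end{proof}

\subsection{From local to global}\label{global}

\begin{proposition}\label{prop-lift}
Let $f\in I$ have weight $1$. Then there is a first-order deformation of
$(X,D)$ whose equation $s+\eps g$ at $p$ satisfies $g\equiv f$ modulo $\m^2$.
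\end{proposition}

\begin{proof}
The threefold $W\setminus B=X\setminus D$ is smooth and affine, so
$H^4(W\setminus B,\C)=0$. The degeneration of the logarithmic Hodge to de
Rham spectral sequence \cite[3.2.13]{Del} gives $H^2(W,\cF)=0$. Hence the
coboundary map
$$
H^1(X^\circ,\cS)\longrightarrow
\bigoplus_{q\in\Sigma}H^2_{\pi^{-1}(q)}(W,\cF)
$$
is surjective. By excision we also have the exact sequence
$$
H^1(\pi^{-1}U,\cF)\longrightarrow H^1(U^\circ,\cS)\longrightarrow
H^2_{\pi^{-1}(p)}(W,\cF).
$$
Choose a class in $H^1(X^\circ,\cS)$ with the same coboundary at $p$ as $f$,
and let $g$ represent its restriction to $U^\circ$. Then Lemma~\ref{lem-log}
applies to $g-f$.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}}\label{proofMain}
Choose $(X,D)\in\cP$ as in Lemma~\ref{lem-general}, and assume that its
double curve $Z$ is not empty. Let $p$ be the point given by
Theorem~\ref{th-curve}. Then $D_V$ is singular along the $y$-axis, so $D$ is
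not linear at $p$. The analytic coordinate $x$ vanishes on $Z_V$. Hence the
algebraic ideal $I$ also contains an element $f\notin\m^2$ of weight $1$.
Proposition~\ref{prop-lift} now contradicts Lemma~\ref{lem-general}(3).

So $D$ has isolated singularities. By (\ref{param}), every pair in $\cP$ has
a simultaneous $\Q$-smoothing.

Finally, any family of $\Q$-Fano threefolds is locally pulled back from a
space $\cH$ as in (\ref{param}). The condition that the corresponding $\cP$
contains a good pair is therefore open and closed on the base. This proves
the last assertion. \qed

\subsection{Proof of Corollary \ref{cor-TG}}\label{proofCor}
A $1$-complement is seminormal by (\ref{semi}), so Theorem~\ref{th-main}
applies to it.

Let $\mathcal X\to T$ be a toric degeneration, with toric fibre $X_0$ and
toric boundary $D_0$. Then $X_0$ is klt and $(X_0,D_0)$ is lc. By inversion
of adjunction, $\mathcal X$ is klt near $X_0$. So
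$\cO_{\mathcal X}(-K_{\mathcal X})$ is Cohen--Macaulay there \cite[5.25]{KM},
and it restricts to $\cO_{X_0}(-K_{X_0})$. Since $H^1(X_0,-K_{X_0})=0$, the
divisor $D_0$ extends to a relative elephant $\mathcal D$ near $X_0$. The
pair $(\mathcal X,X_0+\mathcal D)$ is lc near $X_0$ by \cite{Kwk}. Hence a
general fibre has a $1$-complement, and Theorem~\ref{th-main} applies to all
fibres other than $X_0$.

For a good pair $(X_t,D_t)$ deforming $X$, the singularities of $X_t$ form
the basket of $X$. The minimal resolution of $D_t$ is a projective K3 surface
with $\sum(r_i-1)$ exceptional curves. Its Picard number is at most $20$,
which gives the bound. \qed

\subsection{An example without normal elephants}
The following variant of the examples in \cite[Sec.~4]{Sa3} shows that $X$
itself may have to be deformed. Let $x_1,x_2,x_3,x_4,x_7$ be coordinates on
$\PP(1,2,3,4,7)$, and let $X$ be defined by a general form of degree $16$ in
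the ideal $(x_1)+(x_4,x_7)^2$. Omitting the general coefficients, it is
$$
x_1G_{15}+x_2x_7^2+x_2x_3x_4x_7
+x_4^2\bigl(x_2x_3^2+x_2^4+x_2^2x_4+x_4^2\bigr).
$$
The base locus is $(x_1=x_4=x_2x_7=0)$. So $X$ is quasi-smooth except at the
three zeros of $G_{15}$ on the curve $C=(x_1=x_4=x_7=0)$. Two of these are
nodes, and the third is the terminal point
$(x_1x_3+x_7^2+x_4^2=0)/\mu_2$. The other singularities are
$\frac13(1,1,2)$, $\frac17(1,3,4)$ and twice $\frac12(1,1,1)$.

Thus $X$ is a $\Q$-Fano threefold with $-K_X=\cO_X(1)$. Its only elephant is
$(x_1=0)$. This surface is seminormal with double curve $C$, so
Theorem~\ref{th-main} applies to $X$, while Theorem~\ref{th-sano}(3) does not.

\begin{thebibliography}{Kaw00}

\bibitem[ABR]{ABR} S.~Alt{\i}nok, G.~Brown, M.~Reid,
{\em Fano 3-folds, K3 surfaces and graded rings},
Contemp. Math. 314 (2002), 25--53.

\bibitem[Ale]{Ale} V.~Alexeev,
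{\em General elephants of $\Q$-Fano 3-folds},
Compositio Math. 91 (1994), 91--116.

\bibitem[CHK]{CHK} T.~Coates, L.~Heuberger, A.~Kasprzyk,
{\em Mirror symmetry, Laurent inversion and the classification of $\Q$-Fano
threefolds}, arXiv:2210.07328.

\bibitem[Del]{Del} P.~Deligne, {\em Th\'eorie de Hodge II},
Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[Kwk]{Kwk} M.~Kawakita,
{\em Inversion of adjunction on log canonicity},
Invent. Math. 167 (2007), 129--133.

\bibitem[Kaw98]{Kaw98} Y.~Kawamata,
{\em Subadjunction of log canonical divisors II},
Amer. J. Math. 120 (1998), 893--899.

\bibitem[Kaw00]{Kaw00} Y.~Kawamata,
{\em On effective non-vanishing and base-point-freeness},
Asian J. Math. 4 (2000), 173--181.

\bibitem[Kol]{Kol} J.~Koll\'ar, {\em Flatness criteria},
J. Algebra 175 (1995), 715--727.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori,
{\em Birational geometry of algebraic varieties},
Cambridge Univ. Press, 1998.

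\bibitem[Min]{Min} T.~Minagawa,
{\em Deformations of $\Q$-Calabi--Yau 3-folds and $\Q$-Fano 3-folds of Fano
index 1}, J. Math. Sci. Univ. Tokyo 6 (1999), 397--414.

\bibitem[Mor]{Mor} S.~Mori,
{\em Flip theorem and the existence of minimal models for 3-folds},
J. Amer. Math. Soc. 1 (1988), 117--253.

\bibitem[Nam]{Nam} Y.~Namikawa, {\em Smoothing Fano 3-folds},
J. Algebraic Geom. 6 (1997), 307--324.

\bibitem[NS]{NS} Y.~Namikawa, J.~Steenbrink,
{\em Global smoothing of Calabi--Yau threefolds},
Invent. Math. 122 (1995), 403--419.

\bibitem[Rei83]{Rei83} M.~Reid,
{\em Projective morphisms according to Kawamata}, Warwick preprint, 1983.

\bibitem[Rei87]{Rei87} M.~Reid,
{\em Young person's guide to canonical singularities},
Proc. Sympos. Pure Math. 46 (1987), 345--414.

\bibitem[Sak]{Sak} F.~Sakai, {\em Weil divisors on normal surfaces},
Duke Math. J. 51 (1984), 877--887.

\bibitem[Sa1]{Sa1} T.~Sano, {\em On deformations of $\Q$-Fano 3-folds},
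J. Algebraic Geom. 25 (2016), 141--176.

\bibitem[Sa2]{Sa2} T.~Sano, {\em On deformations of $\Q$-Fano threefolds II},
J. Reine Angew. Math. 730 (2017), 251--261.

\bibitem[Sa3]{Sa3} T.~Sano, {\em Deforming elephants of $\Q$-Fano 3-folds},
J. London Math. Soc. 95 (2017), 23--51.

\bibitem[Sch]{Sch} M.~Schlessinger,
{\em Rigidity of quotient singularities},
Invent. Math. 14 (1971), 17--26.

\bibitem[Sho]{Sho} V.~Shokurov,
{\em Smoothness of a general anticanonical divisor on a Fano variety},
Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 430--441.

\bibitem[Tak]{Tak} H.~Takagi,
{\em On classification of $\Q$-Fano 3-folds of Gorenstein index 2. II},
Nagoya Math. J. 167 (2002), 157--216.

\end{thebibliography}

\end{document}
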